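\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cN{\mathcal{N}}
\newcommand\ttt{\mathbf{t}}
\newcommand\conv{\operatorname{conv}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Convexity of Scarf neighbors and a conjecture of Lov\'asz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 90C10, 52C07, Secondary: 13F65, 52B20}

\begin{abstract}
Lov\'asz conjectured that, for fixed $d$, the neighbors of a generic
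integer matrix with $d$ columns are the lattice points in polynomially
many polyhedra of dimension less than~$d$.  The conjecture is shown to
hold if and only if $d \leq 3$.  For $d \geq 4$ exponentially many
polyhedra can be needed, already for $5 \times 4$ matrices, and even if
congruence conditions are allowed.  Both halves come from decomposing
congruence classes of lattice ideals into cosets of a sublattice.
\end{abstract}
\maketitle

\section{Introduction}

A neighbor of an integer matrix $A$ with $d$ columns is a nonzero vector
$h \in \ZZ^d$ such that the smallest polytope $\{x \mid Ax \leq b\}$
containing $0$ and~$h$ has no lattice point in its interior.  Neighbors
were introduced by Scarf \cite{scarf}.  When $A$ is generic they form the
unique minimal test set for the integer programs with matrix~$A$.  They are
also the edges of the complex of maximal lattice-free bodies \cite{bhs},
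and they index the minimal generators of the lattice ideal of~$A$
\cite{ps}.

Even for fixed $d$, the number of neighbors can be exponential in the bit
size of~$A$, so one looks for a short description of them.  For $d = 2$,
Scarf showed that they fill polynomially many line segments
\cite[Part~II]{scarf}.  For $4 \times 3$ matrices, Shallcross showed that
they fill quadratically many polygons \cite{shallcross}.  In any fixed
dimension, Lov\'asz proved that they lie on polynomially many hyperplanes,
and he proposed the following \cite{lovasz}; see also \cite{sw}.

\begin{conj}
Fix $d$.  The neighbors of a generic integer matrix $A$ with $d$ columns
are exactly the lattice points in a union of polyhedra of dimension less
than~$d$, whose number is bounded by a polynomial in the size of~$A$.
\end{conj}

One consequence would be a short rational generating function for the
neighbors.  Barvinok and Woods obtained such a function by other means
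\cite{bw}, but their method does not decide the conjecture.

The purpose of this article is to settle the conjecture in every
dimension.  It is false for all $d \geq 4$ and every number $m \geq d+1$ of
rows (Theorem~\ref{t:four}).  It is true for $d = 3$ and any number of rows
(Theorem~\ref{t:three}), which extends the result of Shallcross.  Among
matrices with $d+1$ rows, the cases of Scarf and Shallcross are therefore
the only ones in which it holds.

The negative answer survives the natural weakenings of the conjecture.
The polyhedra may be replaced by convex sets of any dimension.  Each of
them may be intersected with its own coset of its own sublattice.  Ties for
nongeneric matrices may be broken in any way.  In all cases exponentially
many pieces are needed.

The method has a parallel in the work of Dickenstein, Matusevich, and Miller on
binomial primary decomposition \cite{dmm}.  They study the congruence on
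$\NN^m$ defined by a binomial ideal by dividing out a sublattice, passing to
an affine semigroup, and asking which classes consist of finitely many
cosets.  None of their theorems is needed below, but a decomposition into
cosets of a sublattice also appears in both proofs.

\subsection*{Overview of results}

The lattice points in the polytope attached to $h$ form one congruence
class of the lattice ideal of~$A$.  The vector $h$ is a neighbor when this
class has no point with all coordinates positive.  Let $h$ run along a line,
and divide by a sublattice containing the direction of that line.  The class
breaks into cosets, and the image of $h$ in the quotient no longer moves.
It remains to see, one coset at a time, when the coset meets the open
orthant.

In dimension four we divide by a sublattice of rank two.  The classes we
construct meet at most three of its cosets.  Two of these contribute the
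points corresponding to $0$ and~$h$.  The third meets the orthant in a small
rectangle.  As $h$ moves, the lattice slides past this rectangle, so a
lattice point enters and leaves it exponentially often
(Proposition~\ref{p:pattern}).  Encoding arithmetic progressions by thin
planar regions is also a theme of the hardness results of Nguyen and Pak
\cite{np}.

In dimension three there is no room for this.  After division by the
direction of the line, each coset excludes an interval of values of~$h$.
We show that the long intervals, together with six others, account for
everything away from the ends.  So a line meets the neighbors in any one
chamber in boundedly many runs (Proposition~\ref{p:line}).  Away from
polynomially many lines, the neighbors in a plane are cut out by two convex
polygons (Proposition~\ref{p:plane}).

\section{Neighbors and congruence classes}\label{s:classes}

This section fixes notation and proves two lemmas and a proposition that
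reduce the negative answer to a computation.

\begin{convention}
$A$ denotes an integer $m \times d$ matrix of rank $d$, with rows
$a_1,\ldots,a_m$.  We assume that some combination of the rows with strictly
positive coefficients is zero.  Thus $Ah$ has entries of both signs for
every $h \neq 0$.  The \emph{size} of $A$ is the number of bits needed to
write it down.  For a real vector $x$ we write $x = x_+ - x_-$, with $x_+$
and $x_-$ nonnegative and of disjoint support.  Inequalities between
vectors, strict or not, are meant in every coordinate.
\end{convention}

\begin{defn}\label{d:neighbor}
For nonzero $h \in \ZZ^d$, let
\[
  K_h = K_h(A) = \{x \in \RR^d \mid Ax \leq (Ah)_+\}.
\]
A \emph{witness} for $h$ is a point $z \in \ZZ^d$ with $Az < (Ah)_+$.  The
vector $h$ is a \emph{neighbor} if it has no witness, and a \emph{strict
neighbor} if $K_h \cap \ZZ^d = \{0,h\}$.  The set of neighbors is $\cN(A)$.
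The matrix $A$ is \emph{generic} if $Ah$ has no zero entry for any
$h \in \cN(A)$.  The same terms apply to real matrices.
\end{defn}

Neither $0$ nor $h$ is a witness for $h$, so strict neighbors are neighbors.

The lattice $L = A\ZZ^d \subseteq \ZZ^m$ has the \emph{lattice ideal}
$I_L = \langle \ttt^{x_+} - \ttt^{x_-} \mid x \in L\rangle$.  This ideal
determines the congruence on $\NN^m$ in which the class of $\mu$ is
$(\mu + L) \cap \NN^m$.  The following is immediate from the definitions.

\begin{lemma}\label{l:class}
The map $z \mapsto (Ah)_+ - Az$ is a bijection from $K_h \cap \ZZ^d$ to the
class of $(Ah)_+$.  It sends $0$ and $h$ to $(Ah)_+$ and $(Ah)_-$.  It
sends the witnesses onto the points of the class with all coordinates
positive.\qed
\end{lemma}

\begin{defn}
A \emph{piece} is the intersection of a convex subset of $\RR^d$ with a
coset of a sublattice of $\ZZ^d$.  In particular, the lattice points of a
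polyhedron form a piece.
\end{defn}

For integers $k$ and $q > 0$, the residue $k \bmod q$ is taken in
$\{0,\ldots,q-1\}$.

\begin{lemma}\label{l:pieces}
Let $q \geq 2$ be even and $n \geq q/2$.  Let $h_0,v \in \ZZ^d$ and
$N \subseteq \ZZ^d$.  Suppose that, for $0 \leq k < nq$, the point
$h_0 + kv$ lies in $N$ if and only if $k \bmod q \geq q/2$.  Then $N$ is
not a union of fewer than $q/2$ pieces.
\end{lemma}
\begin{proof}
Fix a piece contained in $N$.  The integers $0 \leq k < nq$ such that
$h_0 + kv$ lies in the piece form an arithmetic progression.  The residues
of its terms lie between $q/2$ and $q-1$.  The differences of successive
residues are congruent modulo $q$ and have absolute value less than $q/2$,
so they are all equal.  If they are nonzero, the progression has at most
$q/2 \leq n$ terms.  If they are zero, it has at most $n$ terms.  There are
$nq/2$ values of $k$ to cover.
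\end{proof}

Generic matrices are produced by the usual lexicographic perturbation.  We
include the proof because the size has to be controlled.

\begin{prop}\label{p:perturb}
Fix $d$, and suppose that $A$ has $d+1$ rows, which sum to zero.  There is
a generic integer $(d+1) \times d$ matrix $A'$, of size at most a constant
times the size of $A$, such that $\cN(A') \subseteq \cN(A)$ and $\cN(A')$
contains every strict neighbor of~$A$.
\end{prop}
\begin{proof}
Use maximum norms.  By Cramer's rule there is an integer $c \geq 1$, with
$\log c$ linear in the size of $A$, such that $\|Ax\| \leq c\|x\|$ and
$\|x\| \leq c\|Ax\|$.  Put
\[
  \rho = 4(d+1)c^2, \qquad \tau = 2\rho+1, \qquad M = 2\rho d\tau^d.
\]
Let $e = (1,\tau,\ldots,\tau^{d-1})$, and let $G$ be the matrix with rows
$e,\ldots,e,-de$.  Set $B = A + G/M$ and $A' = MB$.  Then $A'$ and $B$ have
the same neighbors.  If $x \in \ZZ^d$ is nonzero and $\|x\| \leq \rho$,
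then
\begin{equation}\label{eq:close}
  \text{every entry of $Bx - Ax$ is nonzero and of absolute value less
  than $1/2$.}
\end{equation}

Let $X$ be either $A$ or $B$.  Its rows sum to zero, and it satisfies
$\|Xx\| \leq 2c\|x\|$ and $\|x\| \leq 2c\|Xx\|$.  Let $s_X(h)$ be the sum of
the entries of $(Xh)_+$.  Every $x \in K_h(X)$ has $\|Xx\| \leq s_X(h)$, and
hence $\|x\| \leq 2c\,s_X(h)$.  The barycenter of the simplex $K_h(X)$
satisfies each inequality with slack $s_X(h)/(d+1)$.  Rounding it to a
lattice point changes each slack by at most $c$.  So a neighbor $h$ of $X$
has $s_X(h) \leq (d+1)c$, and in particular $\|h\| \leq \rho$.

Now let $h$ be a neighbor of $A$ or of $B$.  By \eqref{eq:close}, $Bh$ has
no zero entry, so $B$ is generic.  Also by \eqref{eq:close}, both $s_A(h)$
and $s_B(h)$ are at most $2(d+1)c$.  Hence $K_h(A)$ and $K_h(B)$ lie in the
ball of radius $\rho$.  For lattice points $z$ in this ball,
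\eqref{eq:close} gives
\[
  Az < (Ah)_+ \ \implies\ Bz < (Bh)_+ \ \implies\ Az \leq (Ah)_+.
\]
The first implication shows that $\cN(B) \subseteq \cN(A)$.  By the second,
if $h$ is a strict neighbor of $A$, then a witness for $h$ with respect to
$B$ would be $0$ or $h$, which is impossible.
\end{proof}

\section{Neighbors in dimension at least four}\label{s:four}

Throughout this section $q \geq 2$ is even, $E = 2q^3$, and
$F = E - q^2 - 2$.  Note that $2F > E$.  Consider the matrix
\begin{equation}\label{eq:Aq}
  A_q = \left[\begin{array}{rrrr}
     2q &      1 &  0 &     q \\
    -2q &     -1 &  E &   1-E \\
    -2q & 2q^2-1 &  0 &     1 \\
     2q & 1-2q^2 & -E & q^2-q \\
      0 &      0 &  0 &     F
  \end{array}\right].
\end{equation}
It has rank $4$, and its rows sum to zero.  Call its columns $v$, $\delta$,
$u$, $g$, in this order, and put $L = A_q\ZZ^4$.  For $0 \leq k < q^2$, let
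$h_k = (k,0,1,0)$.  Then $A_qh_k = u + kv$ has positive and negative parts
\[
  \mu_k = (2qk,\, E-2qk,\, 0,\, 0,\, 0), \qquad
  \nu_k = (0,\, 0,\, 2qk,\, E-2qk,\, 0).
\]

The sublattice to be divided out is $L_0 = \ZZ v + \ZZ\delta$.  The map
\[
  \pi(p) = (p_1+p_2,\ p_3+p_4,\ p_5)
\]
is constant on its cosets.  The vector $x = iv + j\delta \in L_0$ satisfies
\begin{equation}\label{eq:L0}
  x_1 + x_3 = 2q^2 j \qquad\text{and}\qquad x_1 \equiv j \pmod{2q}.
\end{equation}

\begin{lemma}\label{l:axes}
If $x \in L_0$, and one of $x_1,x_3$ is zero while the other has absolute
value at most $E$, then $x = 0$.
\end{lemma}
\begin{proof}
By \eqref{eq:L0}, $x_1$ equals $0$ or $2q^2j$.  In either case $2q$ divides
$x_1$, and hence $j$.  So $x_1+x_3$ is a multiple of $4q^3 > E$, and must
vanish.  Therefore $j = 0$ and $x_1 = 0$, which gives $i = 0$.
\end{proof}

\begin{lemma}\label{l:cosets}
Every point $p$ in the class of $\mu_k$, other than $\mu_k$ and $\nu_k$,
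lies in the coset $\mu_k + g + L_0$ and has
$\pi(p) = (q+1,\ q^2-q+1,\ F)$.
\end{lemma}
\begin{proof}
Write $p = \mu_k - \alpha u + \beta g + x$ with $\alpha,\beta \in \ZZ$ and
$x \in L_0$.  The entries of $p$ are nonnegative and sum to $E$.  Since
$p_5 = \beta F$ and $2F > E$, we have $\beta \in \{0,1\}$.

Suppose $\beta = 0$.  Then $\pi(p) = ((1-\alpha)E, \alpha E, 0)$, so
$\alpha \in \{0,1\}$.  If $\alpha = 0$, then $p_3 = 0$, and
Lemma~\ref{l:axes} applied to $p - \mu_k \in L_0$ gives $p = \mu_k$.  If
$\alpha = 1$, then $p_1 = 0$.  Since $\mu_k - u = \nu_k + kv$, the same
lemma applies to $p - \nu_k \in L_0$ and gives $p = \nu_k$.

Suppose $\beta = 1$.  Then
$\pi(p) = (q+1-\alpha E,\ q^2-q+1+\alpha E,\ F)$.  Both $q+1$ and $q^2-q+1$
are less than $E$, so $\alpha = 0$.
\end{proof}

\begin{prop}\label{p:pattern}
Let $0 \leq k < q^2$.
\begin{enumerate}
\item If $k \bmod q \geq q/2$, then $h_k$ is a strict neighbor of $A_q$.
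\item If $k \bmod q < q/2$, then $h_k$ is not a neighbor of $A_q$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $h_k$ is not a strict neighbor.  By Lemmas~\ref{l:class}
and~\ref{l:cosets}, its class contains a point
$p = \mu_k + g + iv + j\delta$ with $0 \leq p_1 \leq q+1$ and
$0 \leq p_3 \leq q^2-q+1$.  Put $r = k + jq$.  By \eqref{eq:L0} we have
$p_1 + p_3 = q + 1 + 2qr$.  Therefore
\[
  -1 < -\frac{q+1}{2q} \leq r \leq \frac{q^2-q+1}{2q} < \frac q2.
\]
Thus $k \bmod q = r < q/2$, which proves the first item.

For the second, write $k = jq + r$ with $0 \leq j \leq q-1$ and
$0 \leq r \leq q/2 - 1$.  The point
\begin{equation}\label{eq:witness}
  \mu_k + g - kv - j\delta
  = (q-j,\ 1+j,\ 1+j+2qr,\ q^2-q-j-2qr,\ F)
\end{equation}
lies in $\mu_k + L$.  Its fourth coordinate is at least
$q^2 - q - (q-1) - (q^2-2q) = 1$, and the others are visibly positive.
Apply Lemma~\ref{l:class}.
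\end{proof}

\begin{theorem}\label{t:four}
Fix $d \geq 4$ and $m \geq d+1$.  For every even $q \geq 2$ there is a
generic integer $m \times d$ matrix $A$ of size $O(\log q)$ such that
$\cN(A)$ is not a union of fewer than $q/2$ pieces.  In particular, the
conjecture of Lov\'asz is false for $m \times d$ matrices.
\end{theorem}
\begin{proof}
We first extend Proposition~\ref{p:pattern} to every $d \geq 4$.  Suppose
that its conclusions hold for a $(d+1) \times d$ matrix $A$ whose rows sum
to zero, and for vectors $h_k \in \ZZ^d$.  Choose the least integer $M$
exceeding the sum of the entries of $(Ah_k)_+$ for all $0 \leq k < q^2$.
Let $A^+$ have the rows
\[
  (2a_1,0),\ \ldots,\ (2a_d,0),\ (a_{d+1},M),\ (a_{d+1},-M).
\]
This matrix has rank $d+1$, and its rows sum to zero.  A lattice point
$(z,n)$ lies in $K_{(h_k,0)}(A^+)$ if and only if
\[
  a_iz \leq (a_ih_k)_+ \text{ for } i \leq d, \qquad
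  a_{d+1}z + M|n| \leq (a_{d+1}h_k)_+.
\]
Adding these inequalities gives $M|n| < M$, so $n = 0$.  It follows that
the conclusions of Proposition~\ref{p:pattern} hold for $A^+$ and the
vectors $(h_k,0)$.

Starting from $A_q$ and taking $d-4$ such steps gives a $(d+1) \times d$
matrix of size $O(\log q)$.  Proposition~\ref{p:perturb} replaces it by a
generic matrix of size $O(\log q)$, for which $(h_k,0,\ldots,0)$ is a
neighbor exactly when $k \bmod q \geq q/2$.  Repeating a row changes
neither the neighbors nor genericity, so the number of rows can be raised
to $m$.  Now apply Lemma~\ref{l:pieces} with $n = q$.
\end{proof}

\begin{remark}
The same lower bound holds for every set that contains the strict
neighbors of $A_q$ and is contained in $\cN(A_q)$.  So the explicit matrix
\eqref{eq:Aq} is itself a counterexample, however ties are broken.
\end{remark}

\section{Neighbors in dimension three}\label{s:three}

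In this section $d = 3$.  A \emph{chamber} is a connected component of the
complement of the planes $a_ix = 0$.  There are $O(m^2)$ chambers.  If $A$
is generic, every neighbor lies in one of them.

\begin{convention}
Fix a chamber $\Gamma$, and define open convex cones
\begin{align*}
  C  &= \{x \mid a_ix < 0 \text{ whenever $a_i$ is negative on }\Gamma\},\\
  C' &= \{x \mid a_ix > 0 \text{ whenever $a_i$ is positive on }\Gamma\}.
\end{align*}
Neither contains $0$, and $\Gamma = C \cap C'$.  A \emph{splitting} of
$h \in \Gamma \cap \ZZ^3$ is an expression $h = z + w$ with
$z \in C \cap \ZZ^3$ and $w \in C' \cap \ZZ^3$.  This says exactly that $z$
is a witness for $h$.  So $h$ is a neighbor if and only if it does not
split.  Note that $C$ and $C'$ play symmetric roles.
\end{convention}

New splittings will be found by moving an old one toward the segment from
$0$ to $h$ and then rounding.  The next lemma measures the room available
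for rounding.

\begin{lemma}\label{l:slack}
Suppose that $h \pm y \in \Gamma$ and that $h = z + w$ with real vectors
$z \in C$ and $w \in C'$.  Let $s,t,t' \geq 0$ with $s+t+t' = 1$, and put
$z' = sz + th + \eps y$.
\begin{enumerate}
\item If $|\eps| \leq t$ and $s + t > 0$, then $z' \in C$.
\item If $|\eps| \leq t'$ and $s + t' > 0$, then $h - z' \in C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $th + \eps y \in t\Gamma$ in the first case.  In the second,
$h - z' = sw + (t'h - \eps y)$ and $t'h - \eps y \in t'\Gamma$.
\end{proof}

When $s = 0$ the choice of $z$ and $w$ is irrelevant; one may take
$z = w = h/2$.

\begin{prop}\label{p:line}
On any line, the neighbors lying in $\Gamma$ form at most $17$ runs of
consecutive lattice points.
\end{prop}
\begin{proof}
It suffices to treat finitely many consecutive lattice points
$h_k = h_0 + kv$ of $\Gamma$, where $0 \leq k \leq D$ and $v$ is primitive.
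Set aside the first four and the last four.  We show that the integers $k$
with $4 \leq k \leq D-4$ for which $h_k$ splits form a union of at most $8$
intervals.  This gives at most $9 + 8$ runs of neighbors.  For such $k$,
Lemma~\ref{l:slack} applies to $h = h_k$ with $y = 4v$.

Let a bar denote images in $\RR^3/\RR v$, which carries the lattice
$\ZZ^3/\ZZ v$.  The image $\bar h$ does not depend on $k$.  If $\bar h$ is
zero or is not primitive, then $t\bar h$ is integral for some
$1/3 \leq t \leq 1/2$.  Hence $th + \eps v$ is integral for some
$|\eps| \leq 1/2$, and Lemma~\ref{l:slack} shows that $h$ splits.  So assume
that $\bar h$ is primitive.  Choose coordinates $(x,j,n)$ on $\ZZ^3$ with
$v = (1,0,0)$ and $h_k = (k,1,0)$.  Call $n$ the \emph{level}.

\smallskip
\emph{Cosets.}  For $\eta \in \ZZ^2$, define open intervals
\[
  J(\eta) = \{x \in \RR \mid (x,\eta) \in C\}, \qquad
  J'(\eta) = \{x \in \RR \mid (x,\eta) \in C'\}.
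\]
Then $h_k$ has a splitting with $\bar z = \eta$ if and only if $k$ lies in
\[
  S(\eta) = \big(J(\eta) \cap \ZZ\big) + \big(J'(\bar h-\eta) \cap \ZZ\big),
\]
which is a set of consecutive integers.  Call $\eta$ \emph{long} if
$J(\eta)$ or $J'(\bar h-\eta)$ contains at least $D$ integers.  In that case
$S(\eta) \cap [4,D-4]$ is empty or contains $4$ or $D-4$.  So all long
$\eta$ together contribute at most two intervals.

Both cones contain the segment from $h_0$ to $h_D$.  Hence every $\eta$ of
level $0$ is long.  Moreover, if $J(\eta - \bar h)$ is nonempty, then
$J(\eta)$ contains at least $D$ integers.  So there is at most one $\eta$ of
level $1$ such that $J(\eta)$ is nonempty and contains fewer than $D$
integers.  Call it $\eta_1$ if it exists.

We claim that the splittings with $z$ of positive level are accounted for
by the long cosets and three others, which do not depend on $k$.  Reversing
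the sign of the level gives the same for negative level, for a total of
$2+3+3 = 8$ intervals.  To prove the claim, take a splitting $h = z+w$ with
$z = (x,j,n)$ and $n > 0$ as small as possible.  If $n = 1$, then $\bar z$
is long or equals $\eta_1$.  Assume from now on that $n \geq 2$.

\smallskip
\emph{Reduction to two cases.}  Let $\theta$ and $\theta'$ be the
fractional parts of $-j/n$ and $(j-1)/n$, so that
$\theta + \theta' = 1 - 1/n$.  We show that one of them is zero.

Otherwise both are at least $1/n$.  Suppose $\theta \leq \theta'$, and put
\[
  i = \lceil 1/(8\theta) \rceil, \qquad s = i/n, \qquad t = i\theta,
  \qquad t' = 1-s-t.
\]
If $i = 1$, then $t' = \theta' \geq t \geq 1/8$.  If $i \geq 2$, then
$\theta < 1/8$, so $1/8 \leq t < 1/4$ and $s \leq t$; hence $t' > 1/2$.  In
both cases $t,t' \geq 1/8$ and $0 < i < n$.  If instead $\theta' < \theta$,
we use $\theta'$ to define $i$ and put $t' = i\theta'$ and $t = 1-s-t'$, with
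the same conclusion.

In either situation $t \equiv -ij/n \pmod 1$, so $s\bar z + t\bar h$ is
integral, of level $i$.  Choose $|\eps| \leq 1/2$ so that
$sz + th + \eps v$ is integral.  By Lemma~\ref{l:slack} this point gives a
splitting of level $i < n$, a contradiction.

\smallskip
\emph{The case $\theta = 0$.}  Here $\eta = \bar z/n$ is integral of level
$1$, and $x/n \in J(\eta)$.  If $J(\eta)$ contains an integer, then it
contains an integer $x'$ with $|x' - x/n| < 1$.  Lemma~\ref{l:slack}(2), with
$s = 1/n$ and $t' = 1 - 1/n \geq 1/2$, gives $h - (x',\eta) \in C'$.  This is
a splitting of level $1$, a contradiction.  So $J(\eta)$ contains no
integer, and $\eta = \eta_1$.

Let $p/n_1$ be a fraction of least denominator in $J(\eta_1)$; it is chosen
independently of $k$.  Its two Farey parents have smaller denominators, so
they lie outside $J(\eta_1)$.  Therefore $x/n$ lies strictly between them.
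For one of the parents $p_2/n_2$ we thus have
\[
  (x,n) = \alpha(p,n_1) + \beta(p_2,n_2)
\]
with integers $\alpha \geq 1$ and $\beta \geq 0$.  It follows that
$|pn - xn_1| = \beta \leq n - n_1$.  The lattice point
$z_1 = (p,n_1\eta_1) \in C$ therefore equals $sz + \eps v$, with $s = n_1/n$
and $|\eps| \leq 1-s$.  Lemma~\ref{l:slack}(2) gives $h - z_1 \in C'$.  Hence
$k \in S(n_1\eta_1)$.

\smallskip
\emph{The case $\theta' = 0$.}  Now $\bar w/n$ is integral of level $-1$.
Exchange $C$ with $C'$ and $z$ with $w$, and reverse the sign of the level.
The previous case then places $k$ in $S(\eta)$ for one further fixed
$\eta$.  This proves the claim.
\end{proof}

To pass from lines to planes, we separate the lattice points of a
polyhedron that have room around them from the rest.

\begin{defn}
Let $P = \{x \in \RR^r \mid f_i(x) > c_i \text{ for all } i\}$, where the
$c_i$ are integers and the $f_i$ are integral linear forms spanning the dual
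of $\RR^r$.  For $h \in P \cap \ZZ^r$, put $\sigma_i(h) = f_i(h) - c_i$ and
\[
  B_h = \{y \mid h \pm y \in P\}
      = \{y \mid |f_i(y)| < \sigma_i(h) \text{ for all } i\}.
\]
The point $h$ is \emph{deep} in $P$ if every translate of $\frac13B_h$
contains a lattice point.
\end{defn}

The next lemma is a variant of the hyperplane theorem of Lov\'asz
\cite{lovasz}; compare \cite{kls}.  The dyadic counting is as in
\cite{chkm}.  We use the flatness theorem \cite{kl}: a bounded open convex
set in $\RR^r$ without lattice points has width at most a constant,
depending only on $r$, with respect to some nonzero integral linear form.

\begin{lemma}\label{l:thin}
For fixed $r$, the lattice points of $P$ that are not deep lie on
polynomially many hyperplanes, each of polynomial size.
\end{lemma}
\begin{proof}
Let $h$ be a point that is not deep.  By the flatness theorem there is a
nonzero integral form $\ell$ with $\sup_{B_h}\ell \leq \omega$, where
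$\omega$ depends only on $r$.  By linear programming duality,
\[
  \ell = \sum_{i \in I}\lambda_if_i \qquad\text{with}\qquad
  \sum_{i \in I}|\lambda_i|\,\sigma_i(h) \leq \omega,
\]
where the $f_i$ for $i \in I$ are linearly independent and every
$\lambda_i$ is nonzero.  Let $\Delta$ be the largest absolute value of a
minor of the matrix of the $f_i$.  Cramer's rule gives
$|\lambda_i| \geq 1/\Delta$.  Hence $1 \leq \sigma_i(h) \leq \omega\Delta$
for $i \in I$.

Record the set $I$ and the integers $\lfloor\log_2\sigma_i(h)\rfloor$ for
$i \in I$.  There are polynomially many possible records.  For each record
that occurs, fix one point $h$ having it, together with its $\ell$ and
$\lambda_i$.  Any point $h'$ with the same record has
$|\sigma_i(h') - \sigma_i(h)| \leq \sigma_i(h)$ for $i \in I$, and so
$|\ell(h') - \ell(h)| \leq \omega$.  Each record is therefore covered by at
most $2\omega+1$ hyperplanes.  They have polynomial size because
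$|\lambda_i| \leq \omega$ and
$\ell(h) = \sum_{i \in I}\lambda_i(\sigma_i(h) + c_i)$.
\end{proof}

Now let $\Pi = \{\ell = H\}$ be a plane, where $\ell$ is a primitive
integral form and $H \geq 0$ is an integer.  Depth in $\Gamma \cap \Pi$ is
measured with respect to the lattice points of $\Pi$.  Put
\[
  T = \conv(C \cap \ker\ell \cap \ZZ^3), \qquad
  T' = \conv(C' \cap \ker\ell \cap \ZZ^3).
\]
These are integer hulls of rational polygons, so they are closed polygons,
possibly empty or unbounded.

\begin{prop}\label{p:plane}
Let $h$ be deep in $\Gamma \cap \Pi$.  If $H \neq 1$, then $h$ splits.  If
$H = 1$, then $h$ splits if and only if it lies in one of the two convex
polygons
\begin{equation}\label{eq:polygons}
  T + (C' \cap \Pi) \qquad\text{and}\qquad (C \cap \Pi) + T'.
\end{equation}
\end{prop}
\begin{proof}
Write $B = B_h \subseteq \ker\ell$.  Every plane on which $\ell$ takes an
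integer value is a lattice translate of $\Pi$.  So $x + \frac13B$ contains a
lattice point whenever $\ell(x) \in \ZZ$.

If $H \neq 1$, then $tH \in \ZZ$ for some $1/3 \leq t \leq 1/2$.  A lattice
point of $th + \frac13B$ gives a splitting, by Lemma~\ref{l:slack}.

Let $H = 1$, and suppose that $h = z + w$ is a splitting with
$\ell(z) \leq -1$.  Put $s = 1/(1-2\ell(z)) \leq 1/3$ and
$t = t' = (1-s)/2 \geq 1/3$.  Then $\ell(sz+th) = 0$.  By
Lemma~\ref{l:slack}, a lattice point of $sz + th + \frac13B$ gives a new
splitting, in which $\ell(z) = 0$.  The case $\ell(w) \leq -1$ is
symmetric.  So if $h$ splits, it has a splitting with $\ell(z) = 0$ or
$\ell(w) = 0$, and it lies in one of the polygons \eqref{eq:polygons}.

For the converse we may assume, by symmetry, that the convex set
\[
  U = \{x \in \ker\ell \mid h - x \in C'\}
\]
meets $T$.  We must find a lattice point in $U \cap C$.  The set $U$
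contains $B$, and in particular $0$, whereas $0 \notin T$.  Let $p$ be the
first point of $T$ on a segment from $0$ to a point of $U \cap T$.  Then
$p \in U$, and we are done if $p$ is integral.

Otherwise, $T$ being two-dimensional, $p$ lies strictly between consecutive
lattice points $z_1,z_2$ on an edge of $T$ whose line separates $0$ from
$T$.  The triangle $\conv(0,z_1,z_2)$ lies in $C \cup \{0\}$, so all of its
nonzero lattice points lie in $T$.  Hence it has no lattice points besides
its vertices, and $z_1,z_2$ is a basis of $\ker\ell \cap \ZZ^3$.

The lattice translates of the open set $\frac13B$ cover the connected space
$\ker\ell$.  Two of them overlap only if they differ by a vector in
$\frac23B$.  So the lattice points of $B$ generate the lattice.  As
$B = -B$, there is a lattice point $e = e_1z_1 + e_2z_2 \in B$ with
$e_1 + e_2 \geq 1$.

If $e_1,e_2 \geq 0$, then $e \in U \cap C$.  Otherwise, say $e_2 < 0$.  Write
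$p = (1-\tau)z_1 + \tau z_2$ with $0 < \tau < 1$.  The equations
\[
  \lambda e_2 + \lambda'\tau = 0, \qquad \lambda(e_1+e_2) + \lambda' = 1
\]
have a positive solution.  It satisfies $\lambda + \lambda' \leq 1$ and
$z_1 = \lambda e + \lambda'p$.  Thus $z_1 \in \conv(0,e,p) \subseteq U$, and
$z_1 \in C$.
\end{proof}

\begin{theorem}\label{t:three}
The neighbors of a generic integer $m \times 3$ matrix $A$ are exactly the
lattice points in a union of polyhedra of dimension at most $2$.  The number
of these polyhedra is bounded by a polynomial in the size of $A$, and this
polynomial does not depend on $m$.
\end{theorem}
\begin{proof}
It suffices to treat one chamber $\Gamma$.  If $h$ is deep in $\Gamma$, then
a lattice point of $\frac12h + \frac13B_h$ gives a splitting, by
Lemma~\ref{l:slack}.  So by Lemma~\ref{l:thin} the neighbors in $\Gamma$ lie
on polynomially many planes of polynomial size.

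Fix one such plane $\Pi = \{\ell = H\}$.  It has affine lattice coordinates
of polynomial size.  Draw the following lines in $\Pi$:
\begin{enumerate}
\item the lines spanned by the edges of $\Gamma \cap \Pi$;
\item the lines given by Lemma~\ref{l:thin} for $\Gamma \cap \Pi$;
\item if $H = 1$, the lines spanned by the edges of the polygons
  \eqref{eq:polygons}.
\end{enumerate}
In fixed dimension, the integer hull of a rational polyhedron has
polynomially many vertices \cite{chkm}.  Hence $T$, $T'$, and the polygons
\eqref{eq:polygons} have polynomially many edges.  So we have drawn
polynomially many lines, and their complement has polynomially many open
cells.

By Proposition~\ref{p:line}, the neighbors in $\Gamma$ on each line are the
lattice points of at most $17$ segments.  In an open cell contained in
$\Gamma$, every lattice point is deep in $\Gamma \cap \Pi$.  By
Proposition~\ref{p:plane}, either all of them are neighbors or none is.
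Finally, the lattice points of an open rational polygon are those of a
closed one, obtained by tightening each integral inequality by~$1$.
\end{proof}

\begin{remark}
The same argument recovers the case $d = 2$.  Lemma~\ref{l:thin} places the
neighbors on polynomially many lines, and only level $0$ occurs in the proof
of Proposition~\ref{p:line}.  For $d = 1$ the neighbors are $\pm1$.  Together
with Theorems~\ref{t:four} and~\ref{t:three}, this shows that the conjecture
holds if and only if $d \leq 3$.
\end{remark}

\section{Examples, consequences, and open questions}\label{s:further}

We close with the smallest instance of the construction, and with what it
says about lattice ideals and Hilbert bases.

\begin{example}
For $q = 2$, the matrix \eqref{eq:Aq} is
\[
  A_2 = \left[\begin{array}{rrrr}
     4 &  1 &   0 &   2 \\
    -4 & -1 &  16 & -15 \\
    -4 &  7 &   0 &   1 \\
     4 & -7 & -16 &   2 \\
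     0 &  0 &   0 &  10
  \end{array}\right].
\]
The classes of $\mu_1 = (4,12,0,0,0)$ and $\mu_3 = (12,4,0,0,0)$ have two
elements each.  The class of their midpoint $\mu_2 = (8,8,0,0,0)$ contains
$(1,2,2,1,10)$.  So $h_1$ and $h_3$ are neighbors, and $h_2$ is not.
\end{example}

\begin{cor}
Let $L = A_q\ZZ^4$, and let $0 \leq k < q^2$.  Over any field, a minimal
binomial generating set of $I_L$ contains a scalar multiple of
$\ttt^{\mu_k} - \ttt^{\nu_k}$ if and only if $k \bmod q \geq q/2$.
\end{cor}
\begin{proof}
The ideal $I_L$ is graded by congruence classes.  Suppose the class of
$\mu_k$ is $\{\mu_k,\nu_k\}$.  The binomial then spans its graded piece of
$I_L$.  Its two terms have no common factor, so it is a minimal generator.

Otherwise the class contains the positive point $p$ in \eqref{eq:witness}.
Each of $\ttt^{\mu_k} - \ttt^p$ and $\ttt^p - \ttt^{\nu_k}$ is a variable
times an element of $I_L$.  Their sum is therefore not a minimal generator.
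\end{proof}

\begin{cor}
For every even $q \geq 4$ there is a lattice
$\tilde L \subseteq \ZZ^4$ of rank $4$, with a basis of size $O(\log q)$,
such that the Hilbert basis of $\tilde L \cap \NN^4$ is not a union of
fewer than $q/2$ pieces.
\end{cor}
\begin{proof}
Let $\tilde L$ be the image of $L = A_q\ZZ^4$ under the map
$x \mapsto \tilde x = (x_1,x_2,-x_3,-x_4)$, which is injective on $L$.  For
$q \leq k < q^2-q$, the image of $A_qh_k$ is
\[
  \xi_k = (2qk,\ E-2qk,\ 2qk,\ E-2qk),
\]
and all of its entries are at least $2q^2$.

Suppose that $\xi_k = \tilde x + \tilde x'$ with nonzero summands in
$\tilde L \cap \NN^4$.  Then $x_5 + x_5' = 0$, so we may assume that
$x_5 \leq 0$.  It follows that $\mu_k - x$ is a third point in the class of
$\mu_k$.  Hence $k \bmod q < q/2$ by Proposition~\ref{p:pattern}.

Conversely, suppose $k \bmod q < q/2$.  Let $p$ be the point
\eqref{eq:witness}, and let $x = \mu_k - p$.  The first four entries of $p$
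are positive and less than $2q^2$.  Therefore $0 < \tilde x < \xi_k$, and
$\xi_k$ is reducible.  Now apply Lemma~\ref{l:pieces}, starting from
$\xi_q$, with $n = q-2$.
\end{proof}

Two questions remain.  Theorem~\ref{t:three} counts polyhedra, but its proof
is not optimized, and the true order of growth for $m \geq 5$ is not
determined here.  Also, the values of $k$ in Proposition~\ref{p:pattern}(1)
are the image of the lattice points of a rectangle under the map
$(j,r) \mapsto jq + r$.  So the counterexample leaves open whether, in fixed
dimension, the neighbors always form a union of polynomially many linear
images of sets of lattice points of polytopes of bounded dimension.

\end{document}
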